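\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ess}{\varepsilon_{ss}}
\newcommand{\ems}{\varepsilon_{\mu s}}
\newcommand{\Fa}{F_{\rm act}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{When Flavor Measurement Saturates the Quantum Fisher Information: An Exact Criterion and Profile-Independent Bounds for KM3NeT and IceCube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine when the classical Fisher information (CFI) of flavor projection equals the quantum Fisher information (QFI), for any number of neutrino flavors. For a squared mass or a single matter coupling in a uniform medium, equality holds either everywhere in the parameter--baseline plane or on a set of zero area, and we give a necessary and sufficient condition for the first case. Generic oscillations of three or more flavors saturate the QFI only at isolated baselines, whatever the parameter. In the sterile neutrino scenarios proposed for KM3-230213A, the saturation at all baselines recently reported for $\ems$ requires exact resonance. We replace it by a bound that holds without resonance: for zero vacuum mixing, no absorption and any density profile, the information lost is at most $\frac{64}{9}\ems^4X^6$, where $X$ is the integrated matter potential. At KM3NeT this is about one part in $10^5$. With absorption included, simple counting at KM3NeT yields at least $375$ times more information on $\ems$ per incident neutrino than any quantum measurement at IceCube, for all $|\ems|\le1$ and $m_s\le500$~eV.}

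\begin{document}
\maketitle

\section{Introduction}

The event KM3-230213A, with a median neutrino energy of 220~PeV \cite{KM3}, has no counterpart in the much larger IceCube exposure \cite{Li}. Brdar and Chattopadhyay \cite{BC} observed that a neutrino from its direction crosses 147~km of rock and water on the way to KM3NeT, but only 14~km of ice on the way to IceCube. They proposed that a sterile flux converts to $\nu_\mu$ along this path, through either an MSW resonance with coupling $\ess$ or a non-standard interaction (NSI) with coupling $\ems$.

Farooq, Koranga and Chatterjee \cite{FKC} compared the QFI and CFI of these scenarios for two flavors, uniform matter and one benchmark point each. They reported that flavor projection saturates the QFI for $\ems$ at every baseline, and for $\ess$ and $m_s$ at periodic baselines. They also found that KM3NeT receives much more information than IceCube. They left open the extension to more flavors, and asked whether exact saturation depends on a special structure of the Hamiltonian.

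Quantum estimation was first applied to oscillations by Nogueira et al.\ \cite{Nogueira}. Frugiuele et al.\ \cite{Frugiuele} found flavor projection optimal for the mixing angles at the first vacuum maximum, and Chundawat and Li \cite{CL} compared solar and reactor measurements. The three-flavor QFI matrix, its attainability and the role of decoherence are treated in \cite{Huang,Lu,Loulijat}. Yadav and Shi \cite{YS} located numerically the energies at which the CFI for NSI parameters comes within 10\% of the QFI.

The condition for a measurement to be optimal on a given state goes back to Braunstein and Caves \cite{BrC}; see also \cite{BG,Wasak}. Miyazaki and Matsumoto \cite{MM} showed that an antiunitary symmetry of a pure-state model supplies a measurement that is optimal for all parameter values. Position measurements in quantum walks, the analogue of flavor projection, were studied for particular graphs in \cite{Seveso}. That real amplitudes suffice for saturation is therefore known. To our knowledge, the converse at the level of the Hamiltonian is not.

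In this paper we prove that converse for any number of flavors, which answers the question of \cite{FKC} and corrects their statement about $\ems$. We then explain their numerical observation by a bound valid for every density profile, and establish the advantage of KM3NeT over a whole parameter region with absorption included. All numbers below are obtained by substitution into closed formulas.

\section{Sterile neutrino oscillation framework}

Consider $n$ flavors and a neutrino that starts in flavor $s$. In uniform matter,
\begin{equation}
\ket{\psi}=e^{-iH(\lambda)L}\ket{s},\qquad A_\alpha=\braket{\alpha|\psi},\qquad P_\alpha=|A_\alpha|^2 .
\end{equation}
Here $\lambda$ is the parameter to be estimated, and we write $\partial=\partial_\lambda$. The flavor $s$ is arbitrary in the general results and sterile in the applications.

For $n=2$, both scenarios take the following form in the basis $(\nu_\mu,\nu_s)$, up to a multiple of the identity:
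\begin{equation}
H=\frac12\begin{pmatrix}-\delta&b\\ b&\delta\end{pmatrix}.
\end{equation}
With $\Omega=\sqrt{\delta^2+b^2}$, $c_m=\delta/\Omega$, $s_m=b/\Omega$ and $y=\Omega L/2$, the amplitudes are
\begin{equation}
A_s=\cos y-ic_m\sin y,\qquad A_\mu=-is_m\sin y .
\label{eq:amp}
\end{equation}

We put $\Delta=m_s^2/2E_\nu$ with $E_\nu=220$~PeV. Following \cite{BC}, the charged-current potential $V$ is $3.7\times10^{-23}$~GeV, or $1.875\times10^{-4}\,{\rm km}^{-1}$, per ${\rm g\,cm^{-3}}$, and $V_{\rm NC}=-V/2$. The KM3NeT path has 100~km at $2.2\,{\rm g\,cm^{-3}}$ and 47~km at $1\,{\rm g\,cm^{-3}}$, with mean density $1.82\,{\rm g\,cm^{-3}}$. For the IceCube path we use $0.92\,{\rm g\,cm^{-3}}$.

\subsection{MSW resonance scenario}
The sterile flavor feels a potential $2\ess V$. For vacuum mixing angle $\theta$,
\begin{equation}
\delta=\Delta\cos2\theta+\left(2\ess+\tfrac12\right)V,\qquad b=\Delta\sin2\theta .
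\end{equation}
The benchmark is $\ess=-150$, $m_s=3$~keV, $\theta=10^{-2}$.

\subsection{Non-standard interaction scenario}
The new potential is off-diagonal, so that
\begin{equation}
\delta=\Delta\cos2\theta+\tfrac12V,\qquad b=\Delta\sin2\theta+2\ems V .
\end{equation}
The benchmark is $\ems=1$, $m_s=500$~eV, $\theta=10^{-4}$.

\section{Fisher information framework}

\subsection{Classical and Quantum Fisher Information for flavor projection}

The two quantities to be compared are \cite{BrC}
\begin{equation}
F_C=\sum_\alpha\frac{(\partial P_\alpha)^2}{P_\alpha},\qquad
F_Q=4\left(\|\partial\psi\|^2-|\braket{\psi|\partial\psi}|^2\right).
\end{equation}
A term of $F_C$ with $P_\alpha=0$ is assigned its limiting value $4|\partial A_\alpha|^2$.

Let $J_\alpha=\im(\bar A_\alpha\partial A_\alpha)$ and $J=\sum_\alpha J_\alpha$. Then $\braket{\psi|\partial\psi}=iJ$ and $P_\alpha|\partial A_\alpha|^2=\frac14(\partial P_\alpha)^2+J_\alpha^2$. This gives the known decomposition \cite{BrC,Wasak}
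\begin{equation}
F_Q-F_C=4\sum_{P_\alpha>0}P_\alpha\left(\frac{J_\alpha}{P_\alpha}-J\right)^2 .
\label{eq:gap}
\end{equation}
Flavor projection therefore saturates the QFI exactly when
\begin{equation}
J_\alpha=JP_\alpha\quad\text{for every }\alpha .
\label{eq:sat}
\end{equation}
Adding a real, $\lambda$-dependent multiple of the identity to $H$ changes neither $F_C$ nor $F_Q$.

For two flavors, define $u=c_m\partial\delta+s_m\partial b$ and $v=c_m\partial b-s_m\partial\delta$. Then $\partial y=uy/\Omega$, $\partial c_m=-s_mv/\Omega$ and $\partial s_m=c_mv/\Omega$. Eq.~\eqref{eq:amp} gives $J_\mu=0$ and $J_s=-(c_m\partial y+\partial c_m\sin y\cos y)$. Hence, for $P_\mu<1$,
\begin{align}
F_C&=\frac{4\,(s_mu\,y\cos y+c_mv\sin y)^2}{\Omega^2(1-P_\mu)},\label{eq:FC2}\\
F_Q-F_C&=\frac{4P_\mu\,(c_mu\,y-s_mv\sin y\cos y)^2}{\Omega^2(1-P_\mu)} .\label{eq:gap2}
\end{align}

\subsection{Saturation for any number of flavors}

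The first result covers every kind of parameter, including mixing angles and CP phases.

\begin{theorem}\label{th:generic}
Let $n\ge3$ and let $H$ be differentiable in $\lambda$. At a given $\lambda$, suppose that the differences $E_j-E_k$ $(j\ne k)$ of its $n$ eigenvalues are all distinct, and that no eigenvector has a vanishing flavor component. Then either $F_Q=0$ at every baseline, or $F_C=F_Q$ at only finitely many baselines in any bounded interval.
\end{theorem}

For three flavors, the spectral hypothesis excludes only degenerate or equally spaced levels.

Masses and matter couplings enter linearly, $H=H_0+\lambda G$, and for them no assumption on $H_0$ is needed. Remove the mean energy by defining
\begin{equation}
K(\lambda)=H(\lambda)-\braket{s|H(\lambda)|s},\qquad
B_\alpha(\lambda,L)=\braket{\alpha|e^{-iK(\lambda)L}|s}.
\end{equation}

\begin{theorem}\label{th:main}
Let $H_0$ and $G$ be Hermitian $n\times n$ matrices, and suppose that $G$ has at most one repeated eigenvalue. The following are equivalent.
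\begin{enumerate}
\item[(a)] $F_C=F_Q$ on a set of positive area in the $(\lambda,L)$ plane.
\item[(b)] $F_C=F_Q$ for all $\lambda$ and $L$.
\item[(c)] For each flavor $\alpha$, either $B_\alpha$ does not depend on $\lambda$, or there is a constant $\phi_\alpha$ such that $e^{-i\phi_\alpha}B_\alpha$ is real for all $\lambda$ and $L$.
\end{enumerate}
Suppose also that every $B_\alpha$ depends on $\lambda$, and that the vectors $K^m\ket s$, $m\geq 0$, span the flavor space for some $\lambda$. Then (a)--(c) hold if and only if a constant rephasing of the flavors makes $K(\lambda)$ purely imaginary for all $\lambda$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:A}. Condition \eqref{eq:sat} by itself allows the amplitudes to have phases that vary with $L$. The substance of Theorem~\ref{th:main} is that this cannot happen for an amplitude $B_\alpha$ that depends on $\lambda$.

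The hypothesis on $G$ is automatic for $n\le3$. For any $n$, it holds for a squared mass or a diagonal NSI coefficient, where $G$ has rank one. It also holds for an off-diagonal coefficient, where the nonzero eigenvalues of $G$ are $\pm V$.

The hypothesis cannot be dropped. Take $n=4$, $\ket s=\ket0\otimes\ket0$ and
\[
H=\lambda\,\sigma_x\otimes1+1\otimes(\sigma_x+\sigma_z).
\]
Here $G$ has two repeated eigenvalues. Every $J_\alpha$ vanishes, so (b) holds. However,
\[
B_s=\cos(\lambda L)\,e^{iL}\left[\cos(\sqrt2L)-\tfrac{i}{\sqrt2}\sin(\sqrt2L)\right]
\]
violates (c).

A convenient necessary condition comes from the $L^3$ term of $B_s$, which is $i\kappa_3L^3/6$ with
\begin{equation}
\kappa_3=\braket{s|K^3|s}=\sum_{\alpha,\beta\ne s}H_{s\alpha}K_{\alpha\beta}H_{\beta s}.
\label{eq:k3}
\end{equation}
Since $B_s=1$ at $L=0$, the second alternative in (c) makes $B_s$ real and $\kappa_3$ zero. Under either alternative, $\kappa_3$ is independent of $\lambda$.

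\subsection{QFI and CFI for the MSW scenario}

For $\lambda=\ess$ we have $G=2V\ket s\!\bra s$, and Eq.~\eqref{eq:k3} gives
\[
\partial\kappa_3=-2V\sum_{\alpha\ne s}|H_{\alpha s}|^2 .
\]
This is nonzero whenever the sterile flavor mixes at all.

For $\lambda=m_s^2$ we have $G=\ket{\nu_4}\!\bra{\nu_4}/2E_\nu$, where $\nu_4$ is the heavy mass state. With $q=|\braket{s|\nu_4}|^2$, the $\lambda^3$ coefficient of $\kappa_3$ is $q(1-q)(1-2q)/(2E_\nu)^3$. This is nonzero for $\frac12<q<1$, and the case $q=1$ reduces to the previous one.

Thus $\ess$ and the mass of a mostly sterile state are saturated only on a set of zero area, for any number of flavors. The statement about the mass also applies in the NSI scenario.

\subsection{QFI and CFI for the NSI scenario}

For $\lambda=\ems$, the $\lambda^2$ coefficient of $\kappa_3$ is $V^2(H_{\mu\mu}-H_{ss})$. Saturation on a set of positive area therefore requires
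\begin{equation}
H_{\mu\mu}=H_{ss}
\end{equation}
for every $n$. For $n=2$ this is the resonance condition $\delta=0$, and Eq.~\eqref{eq:amp} shows that it is also sufficient. It never holds for neutrinos with $\theta<\pi/4$. For antineutrinos the potential changes sign, and it holds at $m_s^2\cos2\theta=E_\nu V$. At the mean KM3NeT density this means $m_s\approx120$~eV.

Away from resonance, $u=2Vs_m$ and $v=2Vc_m$ give
\begin{align}
F_C&=\frac{16V^2}{\Omega^2}\,\frac{(c_m^2\sin y+s_m^2\,y\cos y)^2}{1-P_\mu},\label{eq:FCnsi}\\
F_Q-F_C&=\frac{16V^2}{\Omega^2}\,\frac{P_\mu}{1-P_\mu}\,c_m^2s_m^2\,(y-\sin y\cos y)^2 .\label{eq:gapnsi}
\end{align}
The gap is strictly positive whenever $P_\mu>0$. Moreover, the bracket in Eq.~\eqref{eq:FCnsi} changes sign on each interval $(k-\frac12)\pi<y<k\pi$, $k\ge1$. So $F_C/F_Q$ falls to \emph{zero} in every oscillation period. At the KM3NeT benchmark this first happens at $L\approx1915$~km.

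The equality at all baselines stated in \cite{FKC} is therefore not exact. Section~\ref{sec:CRB} shows why it is nonetheless very accurate at the present baselines.

\subsection{A flux that has lost coherence}

An astrophysical neutrino reaches the Earth as a mixture of mass states, $\rho_0=\sum_j|U_{sj}|^2\ket{\nu_j}\!\bra{\nu_j}$. Ai et al.\ \cite{Ai} found that saturation at colliders requires a rank-deficient state. A similar obstruction appears here.

\begin{proposition}\label{prop}
Suppose that all $U_{sj}\neq0$ and that $\rho_0$ does not depend on $\lambda$. Let $\mathcal S$ be the unitary propagator through any density profile. If $F_C=F_Q>0$, then the matrix with entries $|\braket{\alpha|\mathcal S|\nu_j}|^2$ is singular. For two flavors this forces $P_\mu=\frac12$.
\end{proposition}

\begin{proof}
Let $\rho=\mathcal S\rho_0\mathcal S^\dagger$ and define $\Lambda$ by $2\partial\rho=\Lambda\rho+\rho\Lambda$, so that $F_Q={\rm Tr}\,\rho\Lambda^2$. Put $\Lambda_c=\sum_\alpha(\partial\ln P_\alpha)\ket\alpha\!\bra\alpha$. Both ${\rm Tr}\,\rho\Lambda_c^2$ and $\re{\rm Tr}\,\rho\Lambda\Lambda_c$ equal $F_C$, so
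\[
F_Q-F_C={\rm Tr}\,\rho(\Lambda-\Lambda_c)^2 .
\]
As $\rho>0$, saturation gives $\Lambda=\Lambda_c\ne0$.

The derivative $\partial\rho$ is a commutator with $\rho$. It therefore has zero expectation in each eigenvector $\mathcal S\ket{\nu_j}$ of $\rho$, and so does $\Lambda$. Thus $\sum_\alpha|\braket{\alpha|\mathcal S|\nu_j}|^2\,\partial\ln P_\alpha=0$ for every $j$, and the matrix is singular. A singular doubly stochastic $2\times2$ matrix has all entries equal to $\frac12$.
\end{proof}

\section{Cram\'er--Rao bound framework}\label{sec:CRB}

For $N$ incident neutrinos, the classical and quantum Cram\'er--Rao bounds on the standard deviation of an unbiased estimator are $(NF_C)^{-1/2}$ and $(NF_Q)^{-1/2}$. We now control both for $\varepsilon\equiv\ems$ without assuming uniform matter.

\subsection{CRB for an arbitrary density profile}

We take zero active--sterile vacuum mixing, the limit in which \cite{BC,FKC} write the NSI probability. The incident $\nu_s$ is then a mass eigenstate and remains pure on its way to the Earth. The Hamiltonian is
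\begin{equation}
H(x)=D(x)+\varepsilon V(x)\big(\ket\mu\!\bra s+\ket s\!\bra\mu\big),\qquad V(x)\ge0 .
\label{eq:Hx}
\end{equation}
The matrix $D(x)$ is independent of $\varepsilon$ and does not connect $s$ to the active flavors. Otherwise it is arbitrary, and it may include an anti-Hermitian part describing absorption. With absorption, $F_Q$ refers to the state $\ket\psi\!\bra\psi\oplus(1-\|\psi\|^2)$.

Let $a$ be the vector of active amplitudes at the detector, and define
\begin{equation}
X=\int_0^LV(x)\,dx,\qquad z=|\varepsilon|X,\qquad a_1=\partial a\big|_{\varepsilon=0}.
\end{equation}
Let $\Fa$ be the CFI of the binary measurement that records only whether an active neutrino arrives. Clearly $\Fa\le F_C$.

\begin{theorem}\label{th:profile}
For any number of flavors, any density profile and $z<1$,
\begin{equation}
2\|a_1\|-Xz^2\;\le\;\sqrt{\Fa}\;\le\;\sqrt{F_Q}\;\le\;2X .
\label{eq:twosided}
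\end{equation}
If there is no absorption, then also
\begin{equation}
0\le F_Q-\Fa\le\frac{64}{9}\,X^2z^4 .
\label{eq:z4}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:B}. The last inequality in \eqref{eq:twosided} is the standard generator bound \cite{Boixo,PJ}. The constant in \eqref{eq:z4} does not depend on the masses, the profile or $n$. The power of $z$ is optimal: at $y=\pi/2$ and small $z$, Eq.~\eqref{eq:gapnsi} behaves as $4(2/\pi)^4X^2z^4$.

\subsection{CRB for KM3NeT and IceCube}

At 220~PeV the phases due to active neutrino masses are below $10^{-8}$, and we omit them. The only active component is then $\nu_\mu$, and
\begin{equation}
\|a_1\|=\left|\int_0^LV(x)\,e^{-i\varphi(x)-\tau(x)/2}\,dx\right|,\qquad \varphi(x)=\int_0^x\delta(x')\,dx' .
\label{eq:a1}
\end{equation}
Here $\tau(x)$ is the optical depth from $x$ to the detector, and we treat every interaction as a loss. Write $\tau=\tau(0)$.

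The phase $\varphi$ stays in an interval of length $\Phi=\Delta L+X/2$. For $\Phi\le\pi$, projecting onto the middle of this interval costs at most a factor $\cos(\Phi/2)$. The absorption rate and $V$ are both proportional to the density, so the $V$-weighted mean of $\tau(x)$ is $\tau/2$. Jensen's inequality then gives $\|a_1\|\ge Xe^{-\tau/4}\cos(\Phi/2)$.

With Theorem~\ref{th:profile}, we obtain
\begin{equation}
4X^2\eta^2\le\Fa\le F_Q\le4X^2,\qquad
\eta=e^{-\tau/4}\cos\frac\Phi2-\frac{z^2}2 ,
\end{equation}
provided $\eta\ge0$. Only the length and the column depth of the path enter.

We allow any $|\ems|\le1$, any $m_s\le500$~eV and any neutrino--nucleon cross section up to $10^{-32}\,{\rm cm}^2$. The Standard Model estimate of \cite{Gandhi} is about $8\times10^{-33}\,{\rm cm}^2$. The worst cases are as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & column depth $({\rm km\,g\,cm^{-3}})$ & $X$ & $\Phi\le$ & $\tau\le$ & $\eta\ge$\\
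\midrule
KM3NeT & 267 & $5.01\times10^{-2}$ & 0.449 & 0.161 & 0.935\\
IceCube & 12.88 & $2.42\times10^{-3}$ & 0.042 & 0.008 & 0.997\\
\bottomrule
\end{tabular}
\end{center}
Since $(267/12.88)^2=429.7$, throughout this region
\begin{equation}
375\le\frac{\Fa^{\rm KM3NeT}}{F_Q^{\rm IceCube}}\le\frac{F_Q^{\rm KM3NeT}}{\Fa^{\rm IceCube}}\le433 .
\label{eq:adv}
\end{equation}
The lower bound compares simple counting at KM3NeT with the best measurement that quantum mechanics allows at IceCube. It holds for every arrangement of rock and water with the given length and column depth.

Both Cram\'er--Rao bounds on $\ems$ lie between $9.9/\sqrt N$ and $10.7/\sqrt N$ at KM3NeT, and between $207/\sqrt N$ and $208/\sqrt N$ at IceCube. Counting retains at least 87\% of the QFI at KM3NeT. If absorption is neglected, as in \cite{FKC}, then $\eta\ge0.973$ and Eq.~\eqref{eq:z4} gives
\begin{equation}
1-\frac{\Fa}{F_Q}\le\frac{16z^4}{9\eta^2}<1.2\times10^{-5}.
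\end{equation}
This accounts for the apparent equality found there.

\section{Optimal Baseline for IceCube and KM3NeT}

Equation~\eqref{eq:gap2} lists all saturating baselines of the two-flavor models. They are the nodes $L_k=2\pi k/\Omega$, together with the solutions of
\begin{equation}
c_mu\,y=s_mv\sin y\cos y .
\end{equation}
There are finitely many such solutions when $c_mu\ne0$. For $\ems$ off resonance there are none with $L>0$.

At the benchmarks and mean densities, the first node reproduces the saturating baselines proposed as optimal in \cite{FKC}.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $\Omega\ ({\rm km}^{-1})$ & $2\pi/\Omega$ (km) & Ref.~\cite{FKC} (km)\\
\midrule
MSW, IceCube & $5.20\times10^{-2}$ & 121 & 120\\
MSW, KM3NeT & $2.52\times10^{-3}$ & 2495 & 2500\\
NSI, KM3NeT & $3.13\times10^{-3}$ & 2010 & 2000\\
\bottomrule
\end{tabular}
\end{center}

No muon neutrino arrives at these baselines, since $P_\mu=\partial P_\mu=0$. The CFI is finite there only as the limit of a ratio $0/0$. Adding any constant background to $P_\mu$ makes it vanish. By Proposition~\ref{prop}, saturation at the nodes is also lost once the incident flux has decohered.

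A better design criterion is the size of $\Fa$. For weak NSI coupling and a uniform absorption rate $\Gamma$, Eq.~\eqref{eq:a1} gives
\begin{equation}
\lim_{\ems\to0}\Fa=4\|a_1\|^2=\frac{16V^2}{\Gamma^2+4\delta^2}\left|1-e^{-(\Gamma/2+i\delta)L}\right|^2 .
\end{equation}
The last factor is at most $(1+e^{-\Gamma L/2})^2$. This envelope is non-increasing and is touched at $L=\pi/|\delta|$. The global maximum is therefore reached at or before $\pi/|\delta|$, halfway to the first node. For $m_s=500$~eV and the mean KM3NeT density, $\pi/|\delta|\approx1030$~km.

\section{Conclusions}

We have obtained three results on the optimality of flavor projection.

First, saturation for a squared mass or a single matter coupling in a uniform medium is now classified for any number of flavors. It occurs on a set of positive area exactly when every amplitude that depends on the parameter has a constant phase, after the mean energy is removed. For generic mixing of three or more flavors, no parameter with nonzero QFI is saturated beyond isolated baselines.

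Second, in the scenarios proposed for KM3-230213A, $\ess$ and $m_s$ fail this condition, and $\ems$ can meet it only on resonance. The periodic saturating baselines are zeros of the conversion probability.

Third, counting is nevertheless nearly optimal for $\ems$ on every path with small $|\ems|X$. Without absorption, the loss is at most $\frac{64}{9}\ems^4X^6$. With absorption, the advantage of KM3NeT over IceCube lies between 375 and 433 throughout the region considered.

Some limitations remain. Theorems~\ref{th:generic} and~\ref{th:main} assume uniform matter without absorption, while Theorem~\ref{th:profile} assumes zero active--sterile vacuum mixing. All informations are per incident neutrino of known energy, with ideal detection. Equation~\eqref{eq:adv} must be combined with effective areas and exposures before it bears on the significance of the tension between the experiments.

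\appendix

\section{From Saturation to the Structure of the Hamiltonian}\label{app:A}

We use repeatedly the linear independence of the functions $L^me^{i\omega L}$, for distinct pairs $(m,\omega)$ with $\omega$ real.

\subsection{The common phase is linear in the baseline}

\begin{lemma}\label{lem:phase}
Fix $\lambda$, and put $G=\partial H$ and $g=\braket{s|G|s}$. If $F_C=F_Q$ on a set of baselines with a finite accumulation point, then $J_\alpha=-gLP_\alpha$ for all $\alpha$ and $L$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:sat} are analytic in $L$, so \eqref{eq:sat} holds for all $L$. Duhamel's formula reads
\begin{equation}
\partial\ket\psi=-i\int_0^Le^{-iH(L-x)}\,G\,e^{-iHx}\ket s\,dx .
\label{eq:duh}
\end{equation}
It gives
\[
J=-\int_0^L\braket{\psi(x)|G|\psi(x)}dx=cL+T(L),
\]
where $c$ is a constant and $T$ is a real trigonometric polynomial.

Write $H=\sum_jE_j\Pi_j$ and $w_j=\|\Pi_j\ket s\|^2$, so that $A_s=\sum_jw_je^{-iE_jL}$. Let $W$ be the largest difference between levels with $w_j>0$. The highest frequency of $P_s$ is exactly $W$, because the weights are positive.

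By \eqref{eq:duh}, $\partial A_s$ involves only the matrix elements $\braket{s|\Pi_jG\Pi_k|s}$, and hence only levels with positive weight. So $J_s$ has no frequency above $W$.

If $T$ had a highest frequency $\omega>0$, then $JP_s$ would contain the frequency $W+\omega$. This contradicts $J_s=JP_s$, so $T$ is constant. Finally, $J=0$ and $dJ/dL=-g$ at $L=0$, which gives $J=-gL$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:generic}}

Suppose that the saturating baselines accumulate. Subtract $\lambda g$ from $H$, with $g$ evaluated at the given point. By Lemma~\ref{lem:phase}, each $\bar A_\alpha\partial A_\alpha$ is then real.

Write $A_\alpha=\sum_ja_{\alpha j}e^{-iE_jL}$, where $a_{\alpha j}=\braket{\alpha|j}\braket{j|s}\ne0$, and put $r_{\alpha j}=\partial a_{\alpha j}/a_{\alpha j}$. Compare the coefficients of $e^{-i(E_j-E_k)L}$ in $\bar A_\alpha\partial A_\alpha$ and in its conjugate. Since the differences are distinct,
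\[
r_{\alpha j}-iL\,\partial E_j=\bar r_{\alpha k}+iL\,\partial E_k\qquad(j\ne k).
\]
With at least three levels, this forces $\partial E_j=0$ and $r_{\alpha j}=r_\alpha$, real and independent of $j$. Thus $\partial\psi=R\psi$ with $R={\rm diag}(r_\alpha)$.

Normalization gives $\braket{\psi|R|\psi}=0$ for all $L$, and hence $\braket{j|R|k}=0$ for $j\ne k$. Each $\ket j$ is then an eigenvector of the diagonal matrix $R$ with no vanishing component. So $R$ is a multiple of the identity, and the multiple is zero. Therefore $F_Q=0$ for all $L$. \qed

\subsection{Absence of parallel levels}

Under the hypothesis of Theorem~\ref{th:main}, we may shift $G$ by a multiple of the identity so that all its nonzero eigenvalues are simple. This leaves $K$ unchanged.

By Rellich's theorem \cite{Kato}, $H_0+\lambda G=\sum_jE_j(\lambda)\Pi_j(\lambda)$. The $E_j$ are pairwise distinct real-analytic functions on $\mathbb R$, and the $\Pi_j$ are analytic orthogonal projectors summing to one. Call a level \emph{flat} if $E_j$ is constant, and \emph{populated} if $\Pi_j\ket s$ is not identically zero.

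\begin{lemma}\label{lem:parallel}
If $E_j$ is not flat and $k\neq j$, then $E_j-E_k$ is not constant.
\end{lemma}

\begin{proof}
Suppose $E_k=E_j-c$ with $c\ne0$. Let $\chi(E,\lambda)=\det(E-H(\lambda))$, and let $f(E,\lambda)$ be the monic minimal polynomial of the function $E_j$ over $\mathbb C(\lambda)$. It divides both $\chi(E,\lambda)$ and $\chi(E-c,\lambda)$. By Gauss's lemma, its coefficients are polynomials in $\lambda$.

These coefficients are not all constant, since $E_j$ is not flat. The largest modulus of a root of $f$ therefore tends to infinity with $\lambda$. For large $\lambda$, the matrix $H(\lambda)$ thus has two eigenvalues $E$ and $E-c$ of arbitrarily large modulus.

By Weyl's inequality, the ordered eigenvalues of $H(\lambda)$ lie within $\|H_0\|$ of those of $\lambda G$. Two distinct eigenvalues of modulus above $\|H_0\|$ must then correspond to different nonzero eigenvalues of $G$, because these are simple. Their separation grows linearly with $\lambda$ and cannot equal $|c|$.
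\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The functions $J_\alpha-JP_\alpha$ are real-analytic on the $(\lambda,L)$ plane, so (a) and (b) are equivalent. Condition (c) gives $\im(\bar B_\alpha\partial B_\alpha)=0$ for all $\alpha$, which implies (b).

Now assume (b). Lemma~\ref{lem:phase}, applied to $K$, gives
\begin{equation}
\im(\bar B_\alpha\partial B_\alpha)=0\quad\text{for all }\lambda,L .
\label{eq:J0}
\end{equation}
At fixed $L$, the analytic function $\lambda\mapsto B_\alpha$ has a locally constant phase away from its zeros. It is therefore a fixed phase times a real function, and
\begin{equation}
\overline{B_\alpha(\lambda',L)}\,B_\alpha(\lambda,L)=B_\alpha(\lambda',L)\,\overline{B_\alpha(\lambda,L)}
\quad\text{for all real }\lambda,\lambda',L .
\label{eq:cross}
\end{equation}

Put $h=\braket{s|H_0|s}$, $g=\braket{s|G|s}$ and $e_k=E_k-h-\lambda g$. For a fixed flavor $\alpha$,
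\[
B_\alpha=\sum_kp_k(\lambda)\,e^{-ie_k(\lambda)L},\qquad p_k=\braket{\alpha|\Pi_k|s}.
\]
We keep only the terms with $p_k\not\equiv0$. All of them belong to populated levels.

\paragraph{Case 1: only flat levels occur.}
The sums $\sum_kp_kE_k^m=\braket{\alpha|H^m|s}$ are polynomials in $\lambda$. The $E_k$ are distinct constants, so inverting the Vandermonde matrix shows that each $p_k$ is a polynomial. Since $|p_k|\le1$ on the real line, each $p_k$ is constant.

Equation~\eqref{eq:J0} now reads $gL|B_\alpha|^2=0$. Either $g=0$ or $B_\alpha\equiv0$, and in both cases $B_\alpha$ is independent of $\lambda$.

\paragraph{Case 2: a level $j$ that is not flat occurs.}
Choose $\lambda'$ with $Q(L)=B_\alpha(\lambda',L)\not\equiv0$. Each side of \eqref{eq:cross} is a finite sum of exponentials in $L$. The frequencies are $e_k(\lambda)$ plus a constant on the left, and $-e_l(\lambda)$ plus a constant on the right.

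Choose $\lambda$ outside a countable set, so that no $p_k$ vanishes and two frequencies coincide only if they are identical as functions of $\lambda$. The terms with frequency $e_j$ plus a constant must then balance among themselves. By Lemma~\ref{lem:parallel}, only $k=j$ contributes such terms on the left. Hence
\begin{equation}
\bar Q\,p_j\,e^{-ie_jL}=Q\sum_{l\in I}\bar p_l\,e^{ie_lL},
\qquad I=\{l:\ p_l\not\equiv0,\ e_j+e_l\text{ is constant}\}.
\end{equation}

Taking moduli shows that the sum over $I$ has constant nonzero modulus. It must consist of a single term, since otherwise its squared modulus would oscillate at the difference of its extreme frequencies. So $I=\{l\}$, and $Q=\zeta e^{-i\kappa L}\bar Q$ with $|\zeta|=1$ and $\kappa=e_j+e_l$. Substituting in \eqref{eq:cross} gives
\begin{equation}
B_\alpha=\zeta\,e^{-i\kappa L}\,\bar B_\alpha\quad\text{for all }\lambda,L .
\label{eq:linear}
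\end{equation}

It remains to show that $\kappa=0$. The survival amplitude $B_s$ contains every populated level, including $j$, so the argument above applies to it. It shows that exactly one populated level $l$ makes $e_j+e_l$ constant. Thus $l$ and $\kappa$ are the same for $\alpha$ as for $s$. But $B_s=1+O(L^2)$, so Eq.~\eqref{eq:linear} for $s$ forces $\kappa=0$. Hence $\zeta^{-1/2}B_\alpha$ is real, which proves (c).

\paragraph{The last assertion.}
Under the additional hypotheses, (c) lets us rephase the flavors so that every $B_\alpha$ is real. Expanding in $L$ shows that all vectors $(-iK)^m\ket s$ are real. They span the flavor space for one $\lambda$, and hence for all but finitely many. For those $\lambda$, the matrix $-iK$ maps a real basis to real vectors and is therefore real. By continuity it is real for all $\lambda$.

Conversely, if $-iK$ is real, then so is $e^{-iKL}$, and (c) holds. \qed

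\section{Bounds for an Arbitrary Density Profile}\label{app:B}

This appendix proves Theorem~\ref{th:profile}.

\subsection{Derivative estimates}

For real $\varepsilon$, the propagators of \eqref{eq:Hx} have norm at most one, and the coupling matrix has norm one. The derivative $\partial^k\psi$ is $k!$ times a path-ordered integral with $k$ insertions of the coupling. Therefore
\begin{equation}
\|\partial^k\psi\|\le X^k .
\label{eq:der}
\end{equation}

Without absorption, this gives $F_Q\le4X^2$. Absorption can be represented as unitary leakage into additional modes, with a coupling independent of $\varepsilon$. The enlarged state also obeys \eqref{eq:der}, and discarding information about those modes cannot increase the QFI. So $F_Q\le4X^2$ in general.

Reversing the sign of $\ket s$ is equivalent to reversing $\varepsilon$. Hence $a$ is odd in $\varepsilon$ and $A_s$ is even, and we may take $\varepsilon\ge0$. Integrating \eqref{eq:der} from zero gives
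\begin{equation}
\|a\|\le z,\qquad|\partial A_s|\le Xz,\qquad\|\partial^2a\|\le\varepsilon X^3,\qquad\|\partial a-a_1\|\le\tfrac12Xz^2 .
\label{eq:est}
\end{equation}

For $\varepsilon>0$, put $r=\partial a-a/\varepsilon$. Then
\[
r=\frac1\varepsilon\int_0^\varepsilon t\,a''(t)\,dt,\qquad
\frac a\varepsilon-a_1=\frac1\varepsilon\int_0^\varepsilon(\varepsilon-t)\,a''(t)\,dt ,
\]
so that
\begin{equation}
\|r\|\le\tfrac13Xz^2,\qquad\|a/\varepsilon-a_1\|\le\tfrac16Xz^2 .
\label{eq:r}
\end{equation}

\subsection{Lower bound on the counting information}

Let $P=\|a\|^2<1$. If $a\ne0$, write $\hat a=a/\|a\|$. By \eqref{eq:r},
\[
\partial\|a\|=\frac{\|a\|}\varepsilon+\re\braket{\hat a|r}\ge\|a_1\|-\tfrac12Xz^2 .
\]
Since $\Fa=4(\partial\|a\|)^2/(1-P)$, the first inequality in \eqref{eq:twosided} follows. If $a=0$, then $\Fa=4\|\partial a\|^2$, and it follows from \eqref{eq:est}.

\subsection{Upper bound on the gap}

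Assume that there is no absorption, so $P_s=1-P>0$. If $a=0$, then $F_Q=4\|\partial a\|^2=\Fa$ and there is nothing to prove.

Otherwise, put $\gamma=\partial\arg A_s$ and $r_\perp=r-\re\braket{\hat a|r}\hat a$. Listing the active and sterile components separately, we have $\partial\psi-iP_s\gamma\,\psi=\xi+w$, where
\[
\xi=\Big(\hat a\,\partial\|a\|,\ \frac{A_s}{|A_s|}\,\partial|A_s|\Big),\qquad
w=(r_\perp,\,0)+i\gamma\,(-P_s\,a,\ PA_s).
\]
Here $4\|\xi\|^2=\Fa$ and $\re\braket{\xi|w}=0$.

The QFI is four times the squared distance from $\partial\psi$ to the complex line through $\psi$. It follows that $F_Q\le\Fa+4\|w\|^2$.

The second term of $w$ has norm $|\gamma|\sqrt{PP_s}\le\|a\|\,|\partial A_s|\le Xz^2$. With \eqref{eq:r}, this gives $\|w\|\le\frac43Xz^2$, which proves \eqref{eq:z4}. \qed

\end{document}
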